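\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\veps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\spann}{\operatorname{span}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Approximation of tensor powers by polynomial phase states}
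\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the approximation of the tensor powers of a square integrable function by superpositions of exponentials of polynomials of degree at most $d$. Unless the function is itself such an exponential, every fixed error below one requires exponentially many terms, with no restriction on the coefficients. This was known for Gaussians. We derive it for all $d$ from one structural property of the summands, a bound on the span of their derivatives, which also holds for arbitrary functions of few polynomials. We compute explicit rates for single photons and for the parity of signs.
\end{abstract}

\section{Introduction}

Superpositions of Gaussians are a standard ansatz for wave functions of many variables, both in molecular quantum dynamics \cite{Hel75,Hag98} and in the classical simulation of quantum optics \cite{DK24,HTFY25}. When they are inefficient, it is natural to admit exponents of higher degree, as they occur in the cubic phase states of \cite{GKP01}. We will examine this remedy for the approximation problem
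\begin{equation}\label{eq:problem}
\Big\|\psi^{\otimes n}-\sum_{k=1}^r c_k\,\ue^{P_k}\Big\|_{L^2(\R^{mn})}\le\delta \ ,\qquad \deg P_k\le d \ ,
\end{equation}
where $\psi\in L^2(\R^m)$ is a unit vector and $\delta<1$. The complex polynomials $P_k$ may couple all $n$ sites, and there is no bound on their coefficients or on the $c_k\in\C$. The summands can therefore cancel to any order, and it does not suffice to show that each of them has a small overlap with $\psi^{\otimes n}$.

Lower bounds for $r$ have mainly been obtained for exact representations or for Gaussians. Kayal introduced the method of shifted partial derivatives to prove that $x_1\cdots x_n$ is not a short sum of powers of polynomials of bounded degree \cite{Kay12}, see also \cite{GKKS14,KS17}. These are dimension counts for polynomial identities. Cottier and Chabaud treated coherent states and asked about general Gaussians \cite{CC26}. Wei, Wu, Liu and Liu then proved that for $d=2$ the number $r$ in \eqref{eq:problem} grows exponentially for every non-Gaussian $\psi$ \cite[Theorem~4]{WWLL26}; see \cite{RS26} for concurrent work on ranks in linear optics, and \cite{LZ26,Lab26} for stabiliser states. The proof in \cite{WWLL26} uses Gaussian couplings and Gaussian postselection. These operations do not preserve phases of higher degree, since a cubic phase integrated against a Gaussian gives an Airy function. That paper closes by asking which structural properties of a family of states force exponential decomposition complexity for the tensor powers of \emph{every} pure state outside the family. We provide such a property for continuous variables, and thereby decide for all $d$ and all $\psi$ whether \eqref{eq:problem} needs exponentially many terms.

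The same difficulty with cancellations is familiar from neural networks. Eldan and Shamir handle unrestricted weights for sums of ridge functions, using that their Fourier transforms are supported on lines \cite{ES16}, while the bounds of \cite{Dan17,BGO26} restrict the size of the weights. For neurons that depend on polynomials of higher degree there is no such information on the Fourier support.

Our argument runs as follows. A derivative of order $k$ of $\ue^P$ is a polynomial of degree at most $(d-1)k$ times $\ue^P$. We therefore say that a smooth function $\Phi$ has \emph{shifted rank} $\rk\Phi\le R$, if there are functions $G_1,\ldots,G_R$ with
$$
\pa^\alpha\Phi=\sum_{i=1}^R p_{\alpha,i}\,G_i \ ,\qquad \deg p_{\alpha,i}\le(d-1)|\alpha| \ ,
$$
for all derivatives that act at most once on each site. The superposition in \eqref{eq:problem} has shifted rank at most $r$. Our main result, Theorem~\ref{thm:main}, is a dichotomy. Either $\psi=\ue^P$ with $\deg P\le d$, or there is $\kappa<1$, depending only on $\psi$ and $d$, such that
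\begin{equation}\label{eq:intro}
|\la\psi^{\otimes n},\Phi\ra|^2\le \kappa^n\,\rk(\Phi)\,\|\Phi\|^2
\end{equation}
for all $n$ and all smooth square integrable $\Phi$. In the second case \eqref{eq:problem} forces
$$
r\ge(1-\delta^2)\,\kappa^{-n} \ .
$$
No smoothness or decay of $\psi$ is assumed. For $d=2$ this recovers the bosonic theorem of \cite{WWLL26}, in a form that covers every $n$ and exponentially small overlaps. The bound remains exponential if each summand is multiplied by a polynomial of degree $cn$ and by an arbitrary smooth function of $cn$ real polynomials of degree $d$, for some $c>0$. The theorem also allows weighted measures, and polynomials in any finite set of analytic one-site functions.

For the first Hermite function, that is, for single photons, we prove that every superposition $\Phi$ of $r$ Gaussians satisfies
$$
|\la\psi^{\otimes n},\Phi\ra|^2\le r\,(4/5)^n\,\|\Phi\|^2 \ .
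$$
The base obtained in \cite[Corollary~5]{WWLL26} at fixed error is $11/10$, and $5/4$ is obtained there at zero error. For the function $\prod_j\sgn x_j$ on the cube we show that $\kappa\le\exp(-c/d^{10})$, so that the degree may grow like a power of $n$. We do not determine the optimal rates. Our structural condition is sufficient, and we make no claim that it is necessary.

Section~\ref{sec:shift} defines the shifted rank and identifies the exceptional states. Section~\ref{sec:tests} reduces \eqref{eq:intro} to one inequality on a single site, by combining a weighted trace estimate with a restriction of the variables that depends on their position. Section~\ref{sec:powers} verifies this inequality for every non-exceptional state and proves Theorem~\ref{thm:main}. Section~\ref{sec:examples} contains the examples, and the appendix collects the properties of a smoothing operator.

\section{Shifted derivatives}\label{sec:shift}

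Throughout, $\Omega\subset\R^m$ is open and connected, and $d\mu=\rho\,dx$ with a continuous density $\rho>0$ on $\Omega$. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\mu^{\otimes n})$, and $(\cdot,\cdot)$ and $\|\cdot\|_2$ for those of $L^2(\R^m,dx)$. Inner products are antilinear in the first argument. The components $x_j\in\Omega$ of a point $x\in\Omega^n$ are called \emph{sites}.

\subsection{Filtered algebras}

We fix an integer $D\ge0$ and a finite dimensional space $W$ of complex valued, real analytic functions on $\Omega$ that contains the constants. Let $\cA^n_k$ be the span of all products of at most $k$ functions of the form $x\mapsto f(x_j)$ with $f\in W$ and $1\le j\le n$. We set $\cA^n_{-1}=\{0\}$ and $\cA_k=\cA^1_k$. Since $\dim\cA_k$ grows at most polynomially, the Hilbert series
$$
H(t)=\sum_{k\ge0}\big(\dim\cA_k-\dim\cA_{k-1}\big)\,t^k
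$$
converges for $0<t<1$. We denote its partial sum over $k\le J$ by $H_J(t)$.

Choose a basis of $\bigcup_k\cA_k$ by extending a basis of $\cA_{k-1}$ to one of $\cA_k$, and give the new elements the degree $k$. The $n$-fold tensor products of total degree at most $k$ then form a basis of $\cA^n_k$. Therefore,
\begin{equation}\label{eq:hilbert}
(1-t)\sum_{k\ge0}t^k\dim\cA^n_k=H(t)^n \ .
\end{equation}
By the \emph{polynomial setting of degree $d\ge1$} we mean that $W$ consists of the affine functions and $D=d-1$. Then $\cA^n_k$ is the space of polynomials of degree at most $k$, and $H(t)=(1-t)^{-m}$.

\subsection{Shifted rank}

A \emph{mixed derivative} of order $k\ge0$ is a product of $k$ first order partial derivatives that act on $k$ different sites. The following notion isolates the property on which the upper bounds for shifted partial derivatives in \cite{Kay12,GKKS14,KS17} rest.

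\begin{Def}[Shifted rank]
For $\Phi\in C^\infty(\Omega^n)$ let $\rk\Phi$ be the least $R$ for which there are functions $G_1,\ldots,G_R:\Omega^n\to\C$ such that, for $k=0,\ldots,n$, every mixed derivative of $\Phi$ of order $k$ lies in
$$
\cA^n_{Dk}\,G_1+\cdots+\cA^n_{Dk}\,G_R \ .
$$
We call the $G_i$ {\em generators} of $\Phi$.
\end{Def}

\begin{lem}[Sums, products and restrictions]\label{lem:rules}
For $\Phi,\Psi\in C^\infty(\Omega^n)$ and $c\in\C$ we have
$$
\rk(\Phi+c\Psi)\le\rk\Phi+\rk\Psi \ ,\qquad \rk(\Phi\Psi)\le\rk\Phi\cdot\rk\Psi \ .
$$
Fixing the values of some of the sites does not increase the shifted rank.
\end{lem}

\begin{proof}
For the sum we join the two sets of generators. For the product we take all pairwise products of generators, and use the Leibniz rule together with $\cA^n_k\cA^n_l\subset\cA^n_{k+l}$. Fixing $l$ sites commutes with the derivatives in the other sites and maps $\cA^n_k$ into $\cA^{n-l}_k$, so the restricted generators generate the restricted function.
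\end{proof}

\begin{lem}[Functions of small rank]\label{lem:small}
In the polynomial setting of degree $d$ the following holds.
\begin{itemize}
\item[(i)] If $P$ is a complex polynomial of degree at most $d$, then $\rk\ue^P=1$ and $\rk P^l\le n+1$ for all $l\in\N_0$.
\item[(ii)] If $q_1,\ldots,q_s$ are real polynomials of degree at most $d$ and $F\in C^\infty(\R^s)$, then $\rk F(q_1,\ldots,q_s)\le\binom{n+s}{s}$.
\item[(iii)] If $p$ is a polynomial of degree at most $l$, then $\rk p\le\binom{mn+l}{l}$.
\end{itemize}
\end{lem}

\begin{proof}
For (ii) we take $G_\beta=(\pa^\beta F)(q_1,\ldots,q_s)$ with $\beta\in\N_0^s$ and $|\beta|\le n$. If $p$ is a polynomial and $\pa$ a first order partial derivative, then
$$
\pa(p\,G_\beta)=(\pa p)\,G_\beta+\sum_{i=1}^s p\,(\pa q_i)\,G_{\beta+e_i} \ .
$$
So each derivative raises $|\beta|$ by at most one and the degree of the coefficients by at most $d-1$. The same induction proves (i), with the generator $\ue^P$ and the generators $P^{l-j}$, $0\le j\le\min(l,n)$, respectively. For (iii) we take all monomials of degree at most $l$.
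\end{proof}

\subsection{Free states}

Every $\psi\in L^2(\mu)$ is locally square integrable for the Lebesgue measure, and so it has distributional derivatives on $\Omega$.

\begin{Def}[Free state]
A unit vector $\psi\in L^2(\mu)$ is called {\em free}, if there are $f_1,\ldots,f_m\in\cA_D$ with $\pa_i\psi=f_i\psi$ for $i=1,\ldots,m$.
\end{Def}

\begin{lem}[Free states]\label{lem:free}
Let $\psi\in L^2(\mu)$ be a unit vector.
\begin{itemize}
\item[(i)] If $\psi$ is free, then it is smooth and $\rk\psi^{\otimes n}=1$ for all $n$.
\item[(ii)] In the polynomial setting of degree $d$, the state $\psi$ is free if and only if $\psi=\ue^P$ for a polynomial $P$ of degree at most $d$.
\item[(iii)] If $\psi$ is not free, then there are an index $i$ and a real $\chi\in C_c^\infty(\Omega)$ with $\|\chi\psi\|_2=1$ and $\chi\,\pa_i\psi\notin\chi\cA_D\psi$.
\end{itemize}
\end{lem}

\begin{proof}
If $\psi$ is free, then $\psi\in H^k_{\rm loc}$ implies $\psi\in H^{k+1}_{\rm loc}$. Hence $\psi$ is smooth, and $\psi^{\otimes n}$ is its own generator. In the polynomial setting we also obtain $(\pa_jf_i-\pa_if_j)\psi=0$. Since $\psi\ne0$ on an open set, the polynomials $\pa_jf_i-\pa_if_j$ vanish, so that $f_i=\pa_iP$ with $\deg P\le d$. Then $\ue^{-P}\psi$ is a nonzero constant, which we absorb into $P$. The converse in (ii) is clear.

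For (iii) choose $i$ with $\pa_i\psi\notin\cA_D\psi$. Take real $\chi_k\in C_c^\infty(\Omega)$ such that $\chi_{k+1}=1$ on the support of $\chi_k$ and the interiors of the sets $\{\chi_k=1\}$ exhaust $\Omega$. The sets
$$
\{f\in\cA_D\,;\ \chi_k(\pa_i\psi-f\psi)=0\}
$$
are decreasing affine subspaces of a finite dimensional space, and their intersection is empty. So they are empty for all large $k$. We pick such a $k$ with $\chi_k\psi\neq0$ and normalise.
\end{proof}

\section{Tests}\label{sec:tests}

The shifted rank bounds the ranks of certain matrices that depend linearly on $\Phi$. We build these matrices as tensor powers of data on a single site.

\subsection{Weighted traces}

\begin{Def}[Test]
A {\em test} consists of a number $0<t<1$, a finite set $I$, and for each $a\in I$
\begin{itemize}
\item[(i)] a weight $\nu_a\in\N_0$,
\item[(ii)] an operator $T_a$, which is either multiplication by an element of $\cA_{\nu_a}$, or a constant multiple of a first order partial derivative, in which case we require $\nu_a=D$,
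\item[(iii)] a compactly supported distribution $\theta_a$ on $\Omega$.
\end{itemize}
The {\em trace} of the test is the distribution $\ell(\varphi)=\sum_{a\in I}t^{\nu_a}\theta_a(T_a\varphi)$.
\end{Def}

For $a\in I^n$ we write $\nu_a=\nu_{a_1}+\cdots+\nu_{a_n}$, $T_a=T_{a_1}\otimes\cdots\otimes T_{a_n}$ and $\theta_a=\theta_{a_1}\otimes\cdots\otimes\theta_{a_n}$. The next estimate is a weighted form of the classical inequality $|\operatorname{tr}X|^2\le\operatorname{rank}(X)\operatorname{tr}(X^*X)$, whose use for robust rank bounds is well known, see for example \cite{Alo09}.

\begin{prop}[Trace inequality]\label{prop:trace}
For every test and every $\Phi\in C^\infty(\Omega^n)$,
$$
|\ell^{\otimes n}(\Phi)|^2\le\rk(\Phi)\,H(t)^n\sum_{a,b\in I^n}t^{\nu_a}\,|\theta_b(T_a\Phi)|^2 \ .
$$
\end{prop}

\begin{proof}
Let $G_1,\ldots,G_R$ be generators with $R=\rk\Phi$, and let $X_a\in\C^{I^n}$ be the vector with entries $X_a(b)=\theta_b(T_a\Phi)$. The operator $T_a$ is a mixed derivative of some order $k$, followed by multiplication with an element of $\cA^n_{\nu_a-Dk}$. Hence $T_a\Phi\in\sum_i\cA^n_{\nu_a}G_i$, and the spaces $V_k=\spann\{X_a\,;\ \nu_a\le k\}$ satisfy
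$$
\dim V_k\le R\dim\cA^n_k \ .
$$
We choose orthonormal vectors $f_i\in\C^{I^n}$ and integers $k_i\ge0$ such that $\{f_i\,;\ k_i\le k\}$ is a basis of $V_k$ for each $k$. By \eqref{eq:hilbert},
$$
\sum_it^{k_i}=(1-t)\sum_{k\ge0}t^k\dim V_k\le R\,H(t)^n \ .
$$
Now we expand $X_a=\sum_{i:\,k_i\le\nu_a}c_{ai}f_i$. Since $\ell^{\otimes n}(\Phi)=\sum_at^{\nu_a}X_a(a)$, the Cauchy--Schwarz inequality over the pairs $(a,i)$ with $k_i\le\nu_a$ gives
$$
|\ell^{\otimes n}(\Phi)|^2\le\Big(\sum_{k_i\le\nu_a}t^{\nu_a}|c_{ai}|^2\Big)\Big(\sum_{k_i\le\nu_a}t^{\nu_a}|f_i(a)|^2\Big) \ .
$$
The first factor equals $\sum_{a,b}t^{\nu_a}|X_a(b)|^2$. The second is at most $\sum_it^{k_i}$, because $t^{\nu_a}\le t^{k_i}$ and $\sum_a|f_i(a)|^2=1$.
\end{proof}

\subsection{Majorants}

To use the trace inequality, we have to compare its right hand side with a norm of $\Phi$. It will be important that this norm may carry a weight of our choice.

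\begin{Def}[Majorant]
A bounded measurable function $w\ge0$ with compact support in $\Omega$ is a {\em majorant} of a test, if for all $\varphi\in C^\infty(\Omega)$
\begin{equation}\label{eq:majorant}
\sum_{a,b\in I}t^{\nu_a}|\theta_b(T_a\varphi)|^2\le\int w\,|\varphi|^2\,d\mu \ .
\end{equation}
\end{Def}

\begin{lem}[Tensorisation]\label{lem:tensor}
If a test has a majorant $w$, then $\ell=\la\eta,\cdot\,\ra$ for a compactly supported $\eta\in L^2(\mu)$ with $\|\eta\|^2\le\|w\|_\infty\sum_{a\in I}t^{\nu_a}$. For all $\Phi\in C^\infty(\Omega^n)$,
$$
\Big|\int\overline{\eta^{\otimes n}}\,\Phi\,d\mu^{\otimes n}\Big|^2\le\rk(\Phi)\,H(t)^n\int w^{\otimes n}|\Phi|^2\,d\mu^{\otimes n} \ .
$$
\end{lem}

\begin{proof}
By \eqref{eq:majorant}, the map $\varphi\mapsto(t^{\nu_a/2}\theta_b(T_a\varphi))_{a,b}$ extends to a contraction from $L^2(w\mu)$ to $\C^{I\times I}$. In particular, each distribution $\theta_b\circ T_a$ is given by a compactly supported function in $L^2(\mu)$, and so is $\ell$. The bound for $\|\eta\|$ follows from $|\ell(\varphi)|^2\le\sum_at^{\nu_a}\cdot\int w|\varphi|^2d\mu$. A tensor power of a contraction between Hilbert spaces is a contraction. So the double sum in Proposition~\ref{prop:trace} is at most $\int w^{\otimes n}|\Phi|^2d\mu^{\otimes n}$.
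\end{proof}

\subsection{Restrictions}

Lemma~\ref{lem:tensor} involves $\eta$ and $w$, whereas \eqref{eq:intro} involves $\psi$ and the constant weight. We remove both discrepancies by applying the test to a small set of sites and fixing all the others. Random restrictions are a standard companion of shifted partial derivatives, see for example \cite{KS17}, and sites are discarded by measurements in \cite{WWLL26}. Here a site at position $x_j$ is tested with probability $\veps w(x_j)$, so that the weights sum to one.

\begin{prop}[Single site criterion]\label{prop:criterion}
Let $\psi\in L^2(\mu)$ be a unit vector. Consider a test with majorant $w$, let $\eta$ be as in Lemma~\ref{lem:tensor}, and define the {\em gain}
$$
\Gamma=2\Re\la\eta,\psi\ra-\int w|\psi|^2d\mu-H(t) \ .
$$
If $\veps>0$ and $\veps\|w\|_\infty\le\frac12$, then for all $n$ and all smooth $\Phi\in L^2(\mu^{\otimes n})$
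$$
|\la\psi^{\otimes n},\Phi\ra|^2\le\big(1-\veps\Gamma+2\veps^2\|\eta-w\psi\|^2\big)^n\,\rk(\Phi)\,\|\Phi\|^2 \ .
$$
\end{prop}

\begin{proof}
We may assume $R=\rk\Phi\ge1$. Write $\psi=\veps\eta+\psi_\veps$. For $S\subset\{1,\ldots,n\}$ denote the sites in $S$ by $x$ and the remaining ones by $y$. Expanding the tensor power, we have
$$
\la\psi^{\otimes n},\Phi\ra=\sum_S\int\veps^{|S|}\prod_{j\notin S}\overline{\psi_\veps(y_j)}\ \Big(\int\prod_{j\in S}\overline{\eta(x_j)}\ \Phi(x,y)\,d\mu(x)\Big)\,d\mu(y) \ .
$$
By Lemma~\ref{lem:rules} we have $\rk\Phi(\cdot,y)\le R$ for every $y$. So Lemma~\ref{lem:tensor} bounds the modulus of the outer integrand by $\big(R\,K_S(y)L_S(y)\big)^{1/2}$, where
\begin{align*}
K_S(y)&=(\veps H(t))^{|S|}\prod_{j\notin S}\frac{|\psi_\veps(y_j)|^2}{1-\veps w(y_j)} \ ,\\
L_S(y)&=\prod_{j\notin S}\big(1-\veps w(y_j)\big)\int\prod_{j\in S}\veps w(x_j)\ |\Phi(x,y)|^2\,d\mu(x) \ .
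\end{align*}
For $S=\emptyset$ this bound holds because $R\ge1$. Summation over $S$ gives
$$
\sum_S\int L_S\,d\mu=\|\Phi\|^2 \ ,\qquad \sum_S\int K_S\,d\mu=\kappa^n \ ,\qquad \kappa=\veps H(t)+\int\frac{|\psi_\veps|^2}{1-\veps w}\,d\mu \ .
$$
The Cauchy--Schwarz inequality in $(S,y)$ therefore yields $|\la\psi^{\otimes n},\Phi\ra|^2\le\kappa^nR\,\|\Phi\|^2$. Finally we insert $\psi_\veps=(1-\veps w)\psi-\veps(\eta-w\psi)$ and obtain
$$
\kappa=1-\veps\Gamma+\veps^2\int\frac{|\eta-w\psi|^2}{1-\veps w}\,d\mu\le1-\veps\Gamma+2\veps^2\|\eta-w\psi\|^2 \ .
$$
\end{proof}

Thus any test with $\Gamma>0$ proves \eqref{eq:intro} with some $\kappa<1$.

\section{Tensor powers}\label{sec:powers}

We now construct a test with positive gain for every state that is not free. Multiplication operators alone will match the Hilbert series $H(t)$ up to its tail, and one derivative will provide a surplus. Since derivatives are unbounded, we need a regularisation. For $h>0$ we use the Fourier multiplier
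$$
B_h=(1-2h^2\pa_1^2)^{-1/2}
$$
on $L^2(\R^m)$. It satisfies $0\le B_h\le1$ and
\begin{equation}\label{eq:energy}
E_h(u):=\|u\|_2^2-\|B_hu\|_2^2=2\,\|h\,\pa_1B_hu\|_2^2 \ .
\end{equation}

\subsection{A test adapted to the state}

Let $\psi\in L^2(\mu)$ be a unit vector, and let $\chi$ be a real Lipschitz function with compact support in $\Omega$ and $\|\chi\psi\|_2=1$. A nonzero real analytic function on $\Omega$ vanishes only on a null set. Hence $p\mapsto\chi p\psi$ is injective on $\cA_J$ for every $J\in\N_0$. Applying the Gram--Schmidt procedure in the order of increasing degree, we find a basis $(p_a)_{a\in I_0}$ of $\cA_J$ with $p_a\in\cA_{\nu_a}$ such that the functions
$$
u_a=\chi p_a\psi \ ,\qquad a\in I_0 \ ,
$$
are orthonormal in $L^2(\R^m)$. Here $p_0=1$, $\nu_0=0$ and $\sum_{a\in I_0}t^{\nu_a}=H_J(t)$. We set
$$
U=\chi\cA_J\psi \ ,\qquad v_h=h\,\pa_1B_h(\chi\psi)-h\,B_h(\psi\,\pa_1\chi) \ .
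$$
The function $v_h\in L^2(\R^m)$ is a smoothed version of $h\chi\,\pa_1\psi$.

\begin{prop}[Gain]\label{prop:gain}
For all $0<t<1$ and $h>0$ there is a test with $\sum_{a\in I}t^{\nu_a}\le H(t)+1$, with majorant
\begin{equation}\label{eq:w}
w=\frac1\rho\Big(\sum_{a\in I_0}t^{\nu_a}|\chi p_a|^2+2h^2|\pa_1\chi|^2\Big) \ ,
\end{equation}
and with gain
\begin{equation}\label{eq:gain}
\Gamma\ge2\,t^{D/2}\dist(v_h,U)-2\sum_{a\in I_0}t^{\nu_a}E_h(u_a)-2h^2\|\psi\,\pa_1\chi\|_2^2-\big(H(t)-H_J(t)\big) \ ,
\end{equation}
where the distance is taken in $L^2(\R^m)$.
\end{prop}

\begin{proof}
Choose a unit vector $u_*\in L^2(\R^m)$ orthogonal to $U$ with $(u_*,v_h)=\dist(v_h,U)$. We put $I=I_0\cup\{*\}$, $\nu_*=D$ and
$$
T_a=p_a\quad(a\in I_0) \ ,\qquad T_*=t^{-D/2}h\,\pa_1 \ ,\qquad \theta_b(\varphi)=(u_b,B_h(\chi\varphi))\quad(b\in I) \ .
$$
By Bessel's inequality, the left hand side of \eqref{eq:majorant} is at most
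$$
\sum_{a\in I_0}t^{\nu_a}\|B_h(\chi p_a\varphi)\|_2^2+\|hB_h(\chi\,\pa_1\varphi)\|_2^2 \ .
$$
Since $\chi\,\pa_1\varphi=\pa_1(\chi\varphi)-\varphi\,\pa_1\chi$, the last term is at most $E_h(\chi\varphi)+2h^2\|\varphi\,\pa_1\chi\|_2^2$. By \eqref{eq:energy}, the term with $a=0$ and $E_h(\chi\varphi)$ add up to $\|\chi\varphi\|_2^2$. In the other terms we use $B_h\le1$. This proves that \eqref{eq:w} is a majorant, and
$$
\int w|\psi|^2d\mu=H_J(t)+2h^2\|\psi\,\pa_1\chi\|_2^2 \ .
$$
The trace of the test is
$$
\ell(\varphi)=\sum_{a\in I_0}t^{\nu_a}(u_a,B_h(\chi p_a\varphi))+t^{D/2}\big(u_*,\,h\,\pa_1B_h(\chi\varphi)-hB_h(\varphi\,\pa_1\chi)\big) \ .
$$
The right hand side is continuous on $L^2(\mu)$, so it equals $\la\eta,\varphi\ra$ for $\varphi=\psi$ as well. Since $B_h\ge B_h^2$, we have $(u_a,B_hu_a)\ge1-E_h(u_a)$, and therefore
$$
\la\eta,\psi\ra\ge H_J(t)-\sum_{a\in I_0}t^{\nu_a}E_h(u_a)+t^{D/2}\dist(v_h,U) \ .
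$$
Inserting this into the definition of $\Gamma$ gives \eqref{eq:gain}.
\end{proof}

\subsection{Decay of the overlap}

\begin{thm}[Dichotomy]\label{thm:main}
Let $\psi\in L^2(\mu)$ be a unit vector. If $\psi$ is free, then $\rk\psi^{\otimes n}=1$ for all $n$. Otherwise there is $0<\kappa<1$, depending only on $\psi$, $\mu$, $W$ and $D$, such that
$$
|\la\psi^{\otimes n},\Phi\ra|^2\le\kappa^n\,\rk(\Phi)\,\|\Phi\|^2
$$
for all $n\ge1$ and all smooth $\Phi\in L^2(\mu^{\otimes n})$.
\end{thm}

The proof rests on the fact that the first term in \eqref{eq:gain} is linear in the size of the smoothed derivative, while the loss caused by the smoothing is quadratic. Measuring everything by this size, and not by $h$, allows us to treat rough and smooth states together.

\begin{proof}
The first statement is Lemma~\ref{lem:free}(i). If $\psi$ is not free, we take $\chi$ from Lemma~\ref{lem:free}(iii) and relabel the coordinates so that $i=1$. We use Proposition~\ref{prop:gain} with $J=D$, so that $\chi\,\pa_1\psi\notin U$. Let
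$$
\sigma_h=\|h\,\pa_1B_hu_0\|_2 \ ,\qquad u_0=\chi\psi \ .
$$
By Lemma~\ref{lem:smooth}(i), as $h\downarrow0$ we have $\sigma_h\to0$, and $\sigma_h/h$ increases to a limit $\Lambda\in\,]0,\infty]$. In particular $h=O(\sigma_h)$. For $a\in I_0$ we can write $u_a=\zeta_au_0$, where $\zeta_a\in C_c^\infty(\Omega)$ agrees with $p_a$ on the support of $\chi$. Since $E_h(u_0)=2\sigma_h^2$, Lemma~\ref{lem:smooth}(ii) gives
\begin{equation}\label{eq:loss}
E_h(u_a)=O(\sigma_h^2) \ ,\qquad a\in I_0 \ .
\end{equation}

Next we show that there is $\gamma>0$ such that for all small $h$
\begin{equation}\label{eq:dist}
\dist(v_h,U)\ge\gamma\,\sigma_h \ .
\end{equation}
If $\Lambda<\infty$, then $\pa_1u_0\in L^2(\R^m)$, and $v_h/h$ converges in $L^2(\R^m)$ to $\pa_1u_0-\psi\,\pa_1\chi=\chi\,\pa_1\psi$. This function has positive distance from the finite dimensional space $U$, and \eqref{eq:dist} follows from $\sigma_h\le\Lambda h$. If $\Lambda=\infty$, then $h/\sigma_h\to0$ and hence $\|v_h\|_2/\sigma_h\to1$. For every Schwartz function $g$ we have
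$$
|(g,v_h)|\le h\,\|\pa_1g\|_2+h\,\|g\|_2\,\|\psi\,\pa_1\chi\|_2=o(\sigma_h) \ .
$$
So $v_h/\sigma_h$ tends weakly to zero, and its projection onto $U$ tends to zero in norm. Thus $\dist(v_h,U)/\sigma_h\to1$, which proves \eqref{eq:dist} in this case too.

Finally we choose $t=\sigma_h^{2/(D+1)}$. Then $H(t)-H_D(t)=O(t^{D+1})=O(\sigma_h^2)$, and \eqref{eq:gain}, \eqref{eq:loss} and \eqref{eq:dist} give
$$
\Gamma\ge2\gamma\,\sigma_h^{\,2-1/(D+1)}-O(\sigma_h^2) \ .
$$
We fix $h$ so small that $t<1$ and $\Gamma>0$. Proposition~\ref{prop:criterion} with a sufficiently small $\veps$ completes the proof.
\end{proof}

\subsection{Superpositions}

The theorem turns a bound on the shifted rank of the members of a family into a lower bound on the length of their superpositions. We include limits of superpositions, so that the result also applies to border ranks.

\begin{cor}[Decomposition complexity]\label{cor:family}
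Let $\psi\in L^2(\mu)$ be a unit vector that is not free, and let $\cF_n\subset C^\infty(\Omega^n)$ consist of functions of shifted rank at most $R_n$. Suppose that $\Phi$ is a limit in $L^2(\mu^{\otimes n})$ of square integrable linear combinations of $r$ elements of $\cF_n$, and that $\|\psi^{\otimes n}-\Phi\|\le\delta<1$. Then
$$
r\ge(1-\delta^2)\,\kappa^{-n}/R_n \ .
$$
\end{cor}

\begin{proof}
By Lemma~\ref{lem:rules} and Theorem~\ref{thm:main} we have $|\la\psi^{\otimes n},\Phi\ra|^2\le\kappa^nrR_n\|\Phi\|^2$ for the linear combinations, and this inequality passes to the limit. Moreover $\Phi\neq0$, and $\psi^{\otimes n}$ has distance at most $\delta$ from the line $\C\Phi$. Hence $|\la\psi^{\otimes n},\Phi\ra|^2\ge(1-\delta^2)\|\Phi\|^2$.
\end{proof}

This is the structural criterion announced in the introduction: if for some $W$ and $D$ we have $R_n=\ue^{o(n)}$ and $\cF_1$ contains the free states, then the tensor powers of every state outside $\cF_1$ have exponential decomposition complexity at every fixed error below one. We spell it out for polynomial phases.

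\begin{cor}[Polynomial phases]\label{cor:phases}
Let $d\ge1$, and let $\psi\in L^2(\mu)$ be a unit vector that is not of the form $\ue^P$ with $\deg P\le d$. Then there is $c>0$ with the following property. Let $n\ge1$ and
$$
\Phi=\sum_{k=1}^r p_k\,F_k(q_{k1},\ldots,q_{ks})\,\ue^{P_k} \ ,
$$
where $s\le cn$, the $p_k$ are polynomials of degree at most $cn$, the $F_k$ are smooth, and the real polynomials $q_{ki}$ and the complex polynomials $P_k$ have degree at most $d$. If $\|\psi^{\otimes n}-\Phi\|\le\delta<1$, then $r\ge(1-\delta^2)\,\ue^{cn}$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:free}(ii) the state is not free. By Lemmas~\ref{lem:rules} and~\ref{lem:small}, each summand has shifted rank at most
$$
\binom{mn+\lfloor cn\rfloor}{\lfloor cn\rfloor}^2\le\big(\ue\,(1+m/c)\big)^{2cn} \ .
$$
For small $c$ this is at most $(\kappa\,\ue^{c})^{-n}$, and Corollary~\ref{cor:family} applies.
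\end{proof}

For $d=2$ the summands include all Hagedorn wavepackets \cite{Hag98} of order at most $cn$, with arbitrary centres and width matrices. The ground state of $-\pa_x^2+x^4$ on $\R$ satisfies the hypothesis for every $d$. Indeed, $P''+(P')^2=x^4-E$ forces $P$ to have the leading term $\pm x^3/3$, and then $\ue^P$ is not square integrable.

\section{Examples}\label{sec:examples}

The constant $\kappa$ in Theorem~\ref{thm:main} comes from a limiting argument. We now compute rates for two states, and then look at other choices of $W$.

\subsection{Single photons}

The Bargmann transform \cite{Bar61} maps $L^2(\R^n)$ unitarily onto the space of entire functions $\Phi(z)=\sum_{k\in\N_0^n}\Phi_kz^k$ with finite norm
$$
\|\Phi\|_{\rm B}^2=\sum_{k\in\N_0^n}k!\,|\Phi_k|^2 \ .
$$
It takes Gaussians to exponentials of polynomials of degree at most two, and the $n$-th tensor power of the first Hermite function to $z_1\cdots z_n$. By the shifted rank of an entire function we mean that of its restriction to $\R^n$, with $m=1$.

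For this state no restrictions are needed. We use the matrix of shifted derivatives whose rank is counted in \cite{Kay12}, and observe that its weighted Frobenius norm is dominated by the Bargmann norm with the right constant.

\begin{thm}[Single photons]\label{thm:photon}
In the polynomial setting of degree $d\ge2$, every entire function $\Phi$ on $\C^n$ satisfies
$$
|\Phi_{(1,\ldots,1)}|^2\le\Big(1+\frac{(d-1)^{d-1}}{d^d}\Big)^{-n}\rk(\Phi)\,\|\Phi\|_{\rm B}^2 \ .
$$
\end{thm}

\begin{proof}
Let $t=1-1/d$ and $\tau=t^{d-1}$, so that $H(t)=d\ge2\tau$. Denote by $\varphi_k$ the Taylor coefficients of $\varphi\in C^\infty(\R)$ at the origin. We use the test with $I=\{0,\ldots,J\}\cup\{*\}$ and
$$
T_a=x^a \ ,\quad\nu_a=a \ ,\quad\theta_a(\varphi)=\varphi_{a+1} \ ,\qquad T_*=\pa_x \ ,\quad\nu_*=d-1 \ ,\quad\theta_*(\varphi)=\varphi_0 \ .
$$
Then $\theta_a(T_a\varphi)=\varphi_1$ for all $a\in I$, and so $\ell^{\otimes n}(\Phi)=(H_J(t)+\tau)^n\,\Phi_{(1,\ldots,1)}$. For fixed $a\neq*$, the nonzero functionals $\varphi\mapsto\theta_b(T_a\varphi)$ are coefficients $\varphi_k$ with distinct indices $k$. For $a=*$ they are of the form $k\varphi_k$, again with distinct $k$. Therefore,
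$$
\sum_{a,b\in I^n}t^{\nu_a}|\theta_b(T_a\Phi)|^2\le\sum_{k\in\N_0^n}|\Phi_k|^2\prod_{j=1}^n(d+\tau k_j^2) \ .
$$
For all $k\in\N_0$ we have $k^2-k!\le2(k!-1)$, and hence $d+\tau k^2\le(d+\tau)\,k!$. So Proposition~\ref{prop:trace} gives
$$
(H_J(t)+\tau)^{2n}\,|\Phi_{(1,\ldots,1)}|^2\le\rk(\Phi)\,d^n\,(d+\tau)^n\,\|\Phi\|_{\rm B}^2 \ .
$$
We let $J\to\infty$ and note that $\tau/d=(d-1)^{d-1}/d^d$.
\end{proof}

We argue as in Corollary~\ref{cor:family}. For $d=2$, approximating $n$ single photons with error $\delta<1$ by a superposition of $r$ Gaussians, or by a limit of such superpositions, requires
$$
r\ge(1-\delta^2)\,(5/4)^n \ .
$$
Since $z_1z_2=\lim_{\lambda\to0}(\ue^{\lambda z_1z_2}-1)/\lambda$, the optimal base lies between $5/4$ and $\sqrt2$. For general $d$, Lemma~\ref{lem:small}(i) gives an approximate version of Kayal's theorem: a sum of $r$ powers of polynomials of degree at most $d$ within Bargmann distance $\delta$ of $z_1\cdots z_n$ has
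$$
r\ge\frac{1-\delta^2}{n+1}\Big(1+\frac1{\ue d}\Big)^n \ .
$$

\subsection{The parity of signs}

Let $\Omega=\,]-1,1[$ with the uniform probability measure $\mu$, and let $\psi=\sgn$. We consider networks whose units are arbitrary functions of $s$ polynomials. For $s=1$ these include linear combinations of polynomial threshold functions.

\begin{prop}[Polynomial neurons]\label{prop:parity}
There is an absolute constant $c>0$ with the following property. Let $d\ge2$, and let $\Phi$ be a sum of $r$ functions in $L^2(\mu^{\otimes n})$, each of the form $F(q_1,\ldots,q_s)$ with a Borel function $F$ and real polynomials $q_i$ of degree at most $d$. Then
$$
|\la\sgn^{\otimes n},\Phi\ra|^2\le r\binom{n+s}{s}\exp\big(-cn/d^{10}\big)\,\|\Phi\|^2 \ .
$$
\end{prop}

\begin{proof}
The image of $\mu^{\otimes n}$ under $(q_1,\ldots,q_s)$ is a finite Borel measure, and $C_c^\infty(\R^s)$ is dense in its $L^2$ space. So we may assume that all $F$ are smooth, and then $\rk\Phi\le r\binom{n+s}{s}$.

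In what follows, $C$ and $c_0,c_1,\ldots$ are positive absolute constants. We apply Proposition~\ref{prop:gain} with $\chi=c_0(1-4x^2)_+$, normalised by $\|\chi\|_2=1$, and with
$$
t=1-1/d \ ,\qquad h=\lambda^2d^{-6} \ ,\qquad J=\lceil h^{-1/4}\rceil \ ,
$$
where $0<\lambda<1$ will be fixed below. Here $I_0=\{0,\ldots,J\}$, $\nu_a=a$, $H(t)=d$ and $t^{D/2}\ge\ue^{-1/2}$.

On $[-\frac12,\frac12]$ the function $\zeta_a=\chi p_a$ is a polynomial of degree $a+2$ with $\|\zeta_a\|_2=1$. Its Legendre expansion gives $\|\zeta_a\|_\infty\le a+3$. Markov's inequality, by which $\|p'\|_\infty\le2k^2\|p\|_\infty$ for polynomials of degree $k$ on an interval of length one \cite{BE95}, gives $\|\zeta_a'\|_\infty\le2(a+3)^3$. We have $u_a=\zeta_au$, where $u$ is the sign function cut off outside $[-\frac12,\frac12]$. From $|\hat u(\xi)|\le C/|\xi|$ we get $E_h(u)\le Ch$. So Lemma~\ref{lem:smooth}(ii) implies
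$$
\sum_{a\in I_0}t^aE_h(u_a)+h^2\|\chi'\|_2^2\le C\,(d^3h+d^7h^2)\le C\lambda^2d^{-3} \ .
$$
The tail of the Hilbert series satisfies
$$
H(t)-H_J(t)=d\,t^{J+1}\le d\exp\big(-\sqrt{d/\lambda}\,\big)\le C\lambda^4d^{-3} \ .
$$
Next, $v_h=2c_0h\,b_h$, where $b_h$ is the convolution kernel of $B_h$. By Lemma~\ref{lem:smooth}(iii) we have $\|v_h\|_2^2=\sqrt2\,c_0^2h$ and $|(u_a,v_h)|\le2c_0h\,(a+3)$. The projection of $v_h$ onto $U$ thus has squared norm at most $Ch^2J^3\le Ch^{5/4}$. For small $\lambda$ it follows that $\dist(v_h,U)\ge c_0\sqrt h=c_0\lambda d^{-3}$. Now \eqref{eq:gain} gives $\Gamma\ge(c_0\lambda-C\lambda^2)\,d^{-3}$, and we fix $\lambda$ so that $\Gamma\ge c_1d^{-3}$.

By \eqref{eq:w} we have $\|w\|_\infty\le Cd^3$ and $\int w\,d\mu\le Cd$. Hence $\|w\psi\|^2\le Cd^4$, and $\|\eta\|^2\le Cd^4$ by Lemma~\ref{lem:tensor}. For $\veps=c_2d^{-7}$ with small $c_2$, the base in Proposition~\ref{prop:criterion} is at most $1-c\,d^{-10}$.
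\end{proof}

\subsection{Other one-site functions}

For rotors we take $\Omega=\,]0,2\pi[$, $W=\spann\{1,\ue^{\ui x},\ue^{-\ui x}\}$ and $D=d$. The spaces $\cA^n_k$ are invariant under differentiation, so the functions
$$
\exp\Big(b\cdot x+\sum_{|k_1|+\cdots+|k_n|\le d}c_k\,\ue^{\ui k\cdot x}\Big) \ ,\qquad b\in\C^n \ ,\quad c_k\in\C \ ,
$$
have shifted rank one. For $n=1$ the normalised ones are exactly the free states. By Corollary~\ref{cor:family}, the tensor powers of every other state need exponentially many of them.

More generally, let $f_1,\ldots,f_l$ be any real analytic functions on $\Omega$, and let $P$ be a polynomial of degree at most $d$ in the values $f_i(x_j)$. Then $\ue^P$ is a $d$-body Jastrow factor expanded in a fixed one-site basis. Take $D=d$, and let $W$ be spanned by the constants, the $f_i$ and their first derivatives. All mixed derivatives of $P$ lie in $\cA^n_d$, so that $\rk\ue^P=1$. Here the free states may form a larger set than the one-site Jastrow factors, but they are analytic and depend on finitely many parameters. Corollary~\ref{cor:family} applies to all other states, and in particular to every state with a cusp.

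\appendix
\section{The smoothing operator}\label{app:smooth}

The symbol of $B_h$ is $(1+2h^2\xi_1^2)^{-1/2}$, which gives \eqref{eq:energy} by Plancherel's theorem. The quantity $E_h$ is the quadratic form of Peetre's $K$-functional, and the following facts are standard.

\begin{lem}[Smoothing]\label{lem:smooth}
Let $u\in L^2(\R^m)$ be nonzero.
\begin{itemize}
\item[(i)] As $h\downarrow0$, we have $B_hu\to u$ and $h\,\pa_1B_hu\to0$ in $L^2(\R^m)$, and $\|\pa_1B_hu\|_2$ increases to a limit in $]0,\infty]$. This limit is finite if and only if $\pa_1u\in L^2(\R^m)$.
\item[(ii)] For every bounded Lipschitz function $\zeta$,
$$
E_h(\zeta u)\le2\|\zeta\|_\infty^2E_h(u)+4h^2\|\pa_1\zeta\|_\infty^2\|u\|_2^2 \ .
$$
\item[(iii)] For $m=1$, the operator $B_h$ is convolution with a probability density $b_h$, and $\|b_h\|_2^2=1/(2\sqrt2\,h)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows by dominated and monotone convergence on the Fourier side. For (ii), pointwise minimisation on the Fourier side shows that
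$$
E_h(u)=\min\big\{\|u-g\|_2^2+2h^2\|\pa_1g\|_2^2\,;\ g,\pa_1g\in L^2(\R^m)\big\} \ ,
$$
with minimiser $g=B_h^2u$. We use $\zeta g$ as a competitor for $\zeta u$. Since $\|g\|_2\le\|u\|_2$, we obtain
$$
E_h(\zeta u)\le\|\zeta\|_\infty^2\big(\|u-g\|_2^2+4h^2\|\pa_1g\|_2^2\big)+4h^2\|\pa_1\zeta\|_\infty^2\|u\|_2^2 \ ,
$$
which implies the claim. For (iii), the formula
$$
(1+2h^2\xi^2)^{-1/2}=\frac1{\sqrt\pi}\int_0^\infty s^{-1/2}\,\ue^{-s}\,\ue^{-2sh^2\xi^2}\,ds
$$
shows that $b_h$ is a mixture of Gaussian densities, and $\|b_h\|_2^2=\frac1{2\pi}\int(1+2h^2\xi^2)^{-1}d\xi$.
\end{proof}

\end{document}
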